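\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bbm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof#1:\/} }
\newcommand{\I}{{\rm i}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BL}{\mathbb{L}^{\rm dTac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The discrete tacnode limit for all skew-Aztec rectangles and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

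\begin{abstract}
Adler, Johansson and van Moerbeke showed that domino tilings of a skew-Aztec rectangle of width $n$, with $r$ filaments crossing a strip of width $\rho$, converge to the discrete tacnode kernel in one of three geometric regimes. They conjectured the same for the other two. We prove convergence in all three. In the last regime the conjecture needs a correction: the weight parameter changes sign. We then let $r$ and $\rho$ grow with $n$. For $r+\rho=o(n)$, on a window of about $r$ lines on either side of the strip, the total variation distance between the tiling and the discrete tacnode process rounded to the lattice has exact order $\min(1,r(r+\rho)^2/n)$. The proofs rest on a short formula for the inverse Kasteleyn matrix and on a random matrix model for the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Near a point where the arctic curve of a random tiling touches the boundary, certain tiles interlace and fluctuate like the eigenvalues of GUE minors \cite{JN,OR}. In a non-convex domain, two liquid regions can meet at a {\em split tacnode}. There $r$ filaments cross a strip of width $\rho$, and a growing interlacing pattern is attached to each side of the strip. The expected limit is the determinantal process with the {\em discrete tacnode kernel} $\BL_{r,\rho,\beta}$. It was found for $\rho=r$ in double Aztec diamonds \cite{ACJvM}, and in general for lozenge tilings of hexagons with cuts \cite{AJvM1,AJvM2}; see the survey \cite{AvM3}.

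The closest earlier work is that of Adler, Johansson and van Moerbeke \cite{AJvM3} on domino tilings of skew-Aztec rectangles. The tilable rectangles fall into two families, Case 1 and Case 2. By inverting a Toeplitz matrix with a singular symbol, they proved convergence of the kernel in Case 1, for fixed $\rho\geq r\geq1$. Two questions remain.

\smallskip
\noindent{\em (i) Does the same limit hold in Case 1 with $\rho<r$, and in Case 2, as conjectured in \cite{AJvM3}?}

\noindent{\em (ii) How accurate is the limit, and how fast may $r$ and $\rho$ grow with the width $n$?}
\smallskip

Theorem \ref{limit} settles {\em (i)}. The conjecture is true in Case 1. In Case 2 it is true after a reflection and the substitution $\beta\to-\beta$, and it is false without them.

Theorem \ref{TV} answers {\em (ii)} with upper and lower bounds of the same order. For fixed parameters the distance is of order $1/n$. For $\rho=O(r)$ the approximation holds in total variation precisely when $r=o(n^{1/3})$. We know of no earlier result of this kind for the discrete tacnode process; in \cite{AvM4} the limit $r\to\infty$ is taken in the limiting kernel. The exponent $1/3$ also governs the approximation of Wishart matrices by Gaussian ones \cite{BDER,JL}, and Wishart matrices enter our proof.

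Along the way we obtain the joint density of the limit process on both sides of the strip, and a matrix model for it (Theorem \ref{model}). Adler and van Moerbeke had found a different matrix model for $\rho=r$ \cite{AvM1}. They had also computed the densities inside the strip and on one side of it, leaving the remaining joint laws open \cite[Remark 1]{AvM2}. We do not address the separate question in \cite{AJvM3} of whether $\BL$ is a master kernel.

The description of domino tilings by interlacing particles is classical \cite{EKLP,FF}. Our formula for the kernel is related in spirit to the Pad\'e and Riemann--Hilbert treatments of reduced Aztec diamonds in \cite{CC,CG}, but does not use them. Small gaps between interlacing GUE minors were studied by other methods in \cite{Tao}. Our gap estimates use an entropy inequality of Bobkov and Madiman \cite{BM}.

\section{Skew-Aztec rectangles: geometry and main results}

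Let $n,M\geq1$ and $m\geq0$. In the coordinates $(\xi,\eta)$ of \cite{AJvM3}, write $(k,j)$ for the blue square at $(2k,2j-1)$ and $[k,j]$ for the white square at $(2k+1,2j)$. The skew-Aztec rectangle $\mathcal D$ consists of the following squares, with $0\leq k\leq m+M-1$:
$$
(k,j):\ 1\leq j\leq n,\mbox{ or } j=0,\ k\geq M;\qquad
[k,j]:\ 0\leq j<n,\mbox{ or } j=n,\ k<m.
$$
The square $(k,j)$ forms a horizontal domino, of weight $1$, with $[k,j]$ or $[k-1,j-1]$. It forms a vertical domino, of weight $a>0$, with $[k,j-1]$ or $[k-1,j]$. It carries a {\em red dot} if its partner is $[k,j]$ or $[k,j-1]$. Put
$$
k_-=\min(m,M-1),\quad k_+=\max(m,M-1),\quad \rho=k_+-k_-,\quad r=n-k_- .
$$
By \cite[Theorem 2.1]{AJvM3}, $\mathcal D$ is tilable if and only if $r\geq0$, which we assume throughout. Set $\vs=1$ in Case 1 ($m\geq M$) and $\vs=-1$ in Case 2 ($m\leq M-1$). We also label the lines by $\tau=k_+-k$, so that the strip is $0\leq\tau\leq\rho$. Finally, let
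$$
p=\frac1{1+a^2},\quad q=1-p,\quad \delta=\frac2{\sqrt n},\quad A=1+qz,\quad B=1-pz .
$$

Let $\Gamma$ be a small clockwise loop about $1/p$ in Case 1, and a small counterclockwise loop about $-1/q$ in Case 2. Define
\begin{equation}\label{form}
\la f,g\ra_n=\oint_\Gamma f(z)g(z)\mu_n(z)\frac{dz}{2\pi\I},\qquad \mu_n=z^{-\rho}A^{-n}B^{-n-1}.
\end{equation}
We write $f^-$ for the principal part of $f$ at $0$, and $f^+=f-f^-$.

\begin{theorem}\label{exact}
The form (\ref{form}) is nondegenerate on the polynomials of degree $<r$; let $\Pi$ be the orthogonal projection onto them. For every tilable $\mathcal D$ and every $a>0$, the red dots are determinantal with kernel
$$
\BK(k_1,j_1;k_2,j_2)=\Id_{k_1\geq k_2}\la F_n,G_n\ra_n-\la F_n^+,(1-\Pi)G_n^+\ra_n,
$$
where $F_n=z^{k_1-k_-}A^{j_1-1}B^{n-j_1}$ and $G_n=z^{k_+-k_2}A^{n-j_2}B^{j_2}$.
\end{theorem}

We recall the limiting kernel. Let $L$ be the upward line $1+\I\BR$ and $\Gamma_0$ a small counterclockwise circle about $0$. Let $\Delta(w)=\prod_{i<j}(w_j-w_i)$, and
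$$
\mu(w)=w^{-\rho}e^{w^2-2\beta w},\quad F(w)=w^{\rho-\tau_1}e^{-\frac{w^2}2+(\beta+y_1)w},\quad G(w)=w^{\tau_2}e^{-\frac{w^2}2+(\beta-y_2)w}.
$$
Write $\Theta_l[f]=\frac1{l!}\int_{L^l}\Delta(w)^2\prod_if(w_i)\mu(w_i)\frac{dw_i}{2\pi\I}$, with $\Theta_0=1$ and $\Theta_{-1}=0$, and put
$$
\Theta=\Theta_r[1],\quad \Theta(u,v)=\Theta_r\Bigl[\frac{v-w}{u-w}\Bigr],\quad \Theta^\pm(u,v)=\Theta_{r\mp1}\bigl[((u-w)(v-w))^{\pm1}\bigr].
$$
The kernel of \cite{AJvM3} is
\begin{equation}\label{dtac}
\begin{aligned}
&\BL_{r,\rho,\beta}(\tau_1,y_1;\tau_2,y_2)=-\BH^{\tau_1-\tau_2}(y_1-y_2)\\
&\quad+\oint_{\Gamma_0}\!\int_L\frac{dv\,du}{(2\pi\I)^2}\,\frac{F(u)(G\mu)(v)+G(u)(F\mu)(v)}{v-u}\,\frac{\Theta(u,v)}\Theta\\
&\quad+\int_L\!\int_L\frac{dv\,du}{(2\pi\I)^2}(F\mu)(u)(G\mu)(v)\frac{\Theta^+(u,v)}\Theta
-\oint_{\Gamma_0}\!\oint_{\Gamma_0}\frac{dv\,du}{(2\pi\I)^2}F(u)G(v)\frac{\Theta^-(u,v)}\Theta .
\end{aligned}
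\end{equation}
Here $\BH^d(y)=\Id_{d\geq1}\Id_{y\geq0}\,y^{d-1}/(d-1)!$, except that we take $\BH^1(0)=\frac12$.

\begin{theorem}\label{limit}
Fix $r,\rho\geq0$ and one of the two cases. Let $a=1+\beta/\sqrt n$, $\tau_i=k_+-k_i$ and $2j_i-1=n-1+y_i\sqrt n$. Then, uniformly for bounded $\beta,\tau_i,y_i$,
$$
\delta^{-1}(\vs\delta)^{\tau_1-\tau_2}\,\BK(k_1,j_1;k_2,j_2)=\BL_{r,\rho,\vs\beta}(\tau_1,\vs y_1;\tau_2,\vs y_2)+O(n^{-1/2}).
$$
\end{theorem}

For $\vs=1$ and $\rho\geq r\geq1$, the convergence is Theorem 2.2 of \cite{AJvM3}, up to a conjugation of the kernel.

Next we describe the limit process. Its dots are labelled $(\tau,i)$, with $\tau\in\BZ$ and $1-(\tau-\rho)_+\leq i\leq r+(-\tau)_+$. Their positions satisfy
\begin{equation}\label{inter}
y_i^\tau\leq y_i^{\tau+1}\leq y_{i+1}^\tau
\end{equation}
whenever the labels exist. Two dots linked by one of these inequalities are {\em neighbours}. This defines a graph of degree at most $4$. The {\em window} of size $K$ consists of the lines $-K\leq\tau\leq\rho+K$. Each of its two outer lines carries $N=r+K$ dots. Let $\gamma$ be the standard Gaussian density and $\omega_c(x)=\Delta(x)\prod_i\gamma(x_i-c)$.

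\begin{theorem}\label{model}
On the window of size $K\geq1$, the determinantal process with kernel $\BL_{r,\rho,\beta}$ has density
\begin{equation}\label{dens}
|\Theta|^{-1}\,\omega_\beta(y^{-K})\,\omega_{-\beta}(y^{\rho+K})\quad\mbox{on the cone (\ref{inter}).}
\end{equation}
It is also the law of the eigenvalues of the following matrices $H_\tau$. Let the Hermitian $r\times r$ matrix $X$ and the complex $r\times\rho$ matrix $V=(v_1,\dots,v_\rho)$ have joint density proportional to
$$
\exp\bigl(-\tfrac12\Tr(X-\beta)^2-\tfrac12\Tr(X+VV^*+\beta)^2\bigr).
$$
Put $H_\tau=X+\sum_{l\leq\tau}v_lv_l^*$ for $0\leq\tau\leq\rho$. Obtain $H_{-1},H_{-2},\dots$ from $H_0$, and $H_{\rho+1},H_{\rho+2},\dots$ from $H_\rho$, by successively adding independent standard GUE rows and columns. The new diagonal entries have mean $\beta$ and $-\beta$ respectively.
\end{theorem}

\noindent\underline{\em Remark 1}: Let $r,\rho\geq1$. The signs in Theorem \ref{limit} cannot be dropped. In Case 2 the filaments are monotone in the direction opposite to (\ref{inter}), so a reflection is needed. Moreover, $|\sum_i(y_i^\rho-y_i^0)|=\Tr VV^*$ is unchanged by reflecting either axis, and its mean is strictly decreasing in $\beta$ by (\ref{Vlaw}) below. Hence for $\beta\neq0$ no reflection turns the Case 2 limit into the process with parameter $\beta$.

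\medbreak
We now let all parameters vary. Give the site $j$ the position $y(j)$, and choose the parameter $\beta_n$, as follows:
$$
y(j)=\vs\delta\Bigl(j-\frac n2-\frac14\Bigr),\qquad \beta_n=\vs\,\frac{n(q-p)-\frac12}{\sqrt n}.
$$
If $a=1+\beta/\sqrt n$, then $\beta_n=\vs\beta+O(n^{-1/2})$. Let $P$ be the law of the positions of all red dots in the window of size $K$. Let $Q$ be the law (\ref{dens}) with parameter $\beta_n$, after each dot is rounded to the nearest point of $y(\BZ)$.

\begin{theorem}\label{TV}
(a) There is an absolute constant $C$ such that, for every tilable $\mathcal D$, every $a>0$ and $1\leq K\leq n-r$,
$$
\|P-Q\|_{TV}\leq C\,\frac{(r+K)(r+K+\rho+\beta_n^2)^2}n .
$$
(b) For every $B_0>0$ there is $c>0$ with the following property. If $r\geq1$, $\beta_n^2\leq B_0(r+\rho)$, $r+\rho\leq cn$ and $r+3\leq K\leq n-r$, then
$$
\|P-Q\|_{TV}\geq c\,\min\Bigl(1,\frac{r(r+\rho)^2}n\Bigr).
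$$
\end{theorem}

The bounds match when $r+3\leq K=O(r)$. For such windows, with $r\geq1$, $r+\rho=o(n)$ and $\beta_n^2=O(r+\rho)$, {\em the distance tends to $0$ if and only if $r(r+\rho)^2=o(n)$}.

\medbreak
{\em Outline of the paper:} Sections 3 and 4 give the law of the red dots and the inverse Kasteleyn matrix. Section 5 studies the density (\ref{dens}) and bounds the probability of small gaps. Section 6 takes the limit of the kernel. Sections 7 and 8 compare $P$ and $Q$. The point of the comparison is that two neighbours on the same site cost a factor close to $\frac12$ under both laws, so the laws differ locally only when three dots meet. The density (\ref{dens}) is identified with the kernel at the very end, and this identification is not used earlier.

\section{The joint law of the red dots}

Multiply the weight of the domino $\{(k,j),[k',j']\}$ by $a^{j-j'+k'-k}p^{1+k'-k}$. This is a function of the blue square times a function of the white one, so the measure is unchanged. Now $\{(k,j),[k,j]\}$ has weight $p$, $\{(k,j),[k,j-1]\}$ has weight $q$, and dominos without a dot have weight $1$.

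We shall use $pA+qB=1$, $A-B=z$, and the variable $\zeta=B/A$, for which $d\zeta/\zeta=-dz/(AB)$. Define functions $\ell_l$ ($0\leq l\leq n$) and $u_l$ ($0\leq l<n$) on $\BZ$ by
\begin{align*}
\sum_x\ell_l(x)\zeta^x&=(1-\zeta)^l(p+q\zeta)^{n-l}=z^lA^{-n},\\
\sum_xu_l(x)\zeta^{-x}&=\zeta^{-1}(\zeta^{-1}-1)^l(q+p\zeta^{-1})^{n-1-l}=z^lAB^{-n}.
\end{align*}
Thus $\ell_0(x)=\binom nxq^xp^{n-x}$ and $u_0(x)=\binom{n-1}{x-1}p^{x-1}q^{n-x}$. Expanding $(1-\zeta)^l$ shows that $\ell_l/\ell_0$ is a polynomial of degree $l$ with leading coefficient $\pm[n(n-1)\cdots(n-l+1)(pq)^l]^{-1}$. The same holds for $u_l/u_0$ with $n-1$ in place of $n$. Since $npq\leq\delta^{-2}$, we get, for $x_1<\dots<x_N$,
\begin{equation}\label{vdm}
|\det(\ell_l(x_i))_{l<N}|\geq\delta^{N(N-1)}\Delta(x)\prod_i\ell_0(x_i),\quad\mbox{and likewise for }u_l .
\end{equation}
A {\em tie} is a pair of neighbours on the same site $j$.

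\begin{proposition}\label{law}
The determinant $\mathcal H_n=\det(\la z^l,z^{l'}\ra_n)_{0\leq l,l'<r}$ is nonzero. Let $1\leq K\leq n-r$. Then $P$ is supported on the configurations whose positions satisfy (\ref{inter}) and are distinct on each line. If $x^\tau$ denotes the sites on line $\tau$, then on such configurations
$$
P(x)=|\mathcal H_n|^{-1}\,\bigl|\det(\ell_l(x_i^{-K}))\,\det(u_l(x_i^{\rho+K}))\bigr|\prod_{\text{ties }e}\theta_e ,
$$
where $\theta_e\in\{p,q\}$ depends only on the edge $e$.
\end{proposition}

\pf{} Let $x,x'$ be the dots on the lines $k,k+1$, and let $[k,s_i]$ be the partner of $(k,x_i)$. So $s_i=x_i$ with weight $p$, or $s_i=x_i-1$ with weight $q$.

The squares $\dots,(k+1,j),[k,j],(k+1,j+1),\dots$ form a path. It starts with a blue square iff $k\geq M-1$, and ends with a white one iff $k<m$. After $s$ and $x'$ are removed, the path has at most one tiling. It has one iff $s$ and $x'$ alternate along it, starting with the colour of its first square and ending with the colour of its last. This gives the interlacing (\ref{inter}). Summing over $s$, each $x_i$ contributes $p+q=1$, unless it equals the adjacent point of $x'$ below it (factor $p$) or above it (factor $q$).

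The line $k=0$ is $(1,\dots,n)$, and we add a fictitious line $k=m+M$ equal to $(0,\dots,n)$. All restrictions on the ranges of the sites follow from interlacing with these two lines, so we may sum over $\BZ$.

The alternation condition is a determinant of the indicators $\Id_{s_i\geq x'_j}$. By the Cauchy--Binet formula, the weight of a step is therefore $\det(T(x_i-x_j'))$ up to a fixed sign, where $T(d)=p\Id_{d\geq0}+q\Id_{d\geq1}$. Here a column of ones is added if $k<k_-$, a row of ones is added if $k\geq k_+$, and $T$ is replaced by $T-1$ in the strip of Case 2. The generating function of $T$ for $|\zeta|<1$, and that of $T-1$ for $|\zeta|>1$, is $(p+q\zeta)/(1-\zeta)=1/z$. Hence, for $l\geq1$,
$$
\sum_xu_l(x)T(x-x')=u_{l-1}(x'),\qquad\sum_{x'}T(x-x')\ell_l(x')=\ell_{l-1}(x),
$$
while $\sum u_l=\sum\ell_l=\Id_{l=0}$ for all $l$.

Give the two full lines the constant weights $\det(u_l(x_i))$ and $\det(\ell_l(x_i))$, which are nonzero by (\ref{vdm}). By Cauchy--Binet, summing out an extreme line reproduces the same determinant, one size smaller, on the next line. This proves the formula up to its normalization. Continue until only the strip is left, and then sum over it. The total weight is, up to sign, the $r\times r$ determinant with entries
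$$
\oint z^lAB^{-n}\cdot z^{-\rho}\cdot z^{l'}A^{-n}\,\frac{d\zeta}{2\pi\I\zeta}=\la z^l,z^{l'}\ra_n .
$$
The circle is small in Case 1 and large in Case 2. The total weight is nonzero because $\mathcal D$ is tilable.\qed

\section{The inverse Kasteleyn matrix and the kernel $\BK$}

Let $\mathcal A(b,w)$, for $b=(k,j)$, equal $p,\,q,\,-1,\,1$ when $w=[k,j],\,[k,j-1],\,[k-1,j],\,[k-1,j-1]$ respectively, and $0$ otherwise. Each face carries exactly one minus sign, so $\mathcal A$ restricted to $\mathcal D$ is a Kasteleyn matrix. Put
$$
f_{[k,j]}=z^{k-k_-}A^jB^{n-j},\qquad g_{(k,j)}=z^{k_+-k}A^{n-j}B^j .
$$

\begin{proposition}\label{inv}
The inverse of $\mathcal A$ on $\mathcal D$ is
$$
\mathcal C(w,b)=\Id_{k_w\geq k_b}\la f_w,g_b\ra_n-\la f_w^+,(1-\Pi)g_b^+\ra_n .
$$
This expression vanishes when $w$ is a white square outside $\mathcal D$ adjacent to a blue square of $\mathcal D$.
\end{proposition}

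\pf{} We have
\begin{equation}\label{four}
pf_{[k,j]}+qf_{[k,j-1]}=f_{[k-1,j]}-f_{[k-1,j-1]}=z^{k-k_-}A^{j-1}B^{n-j}.
\end{equation}
So, summing over all four lattice neighbours $w$ of $b'=(k',j')$, with $b=(k,j)$,
$$
\sum_w\mathcal A(b',w)\mathcal C(w,b)=\Id_{k'=k}\oint_\Gamma\zeta^{j-j'}\frac{dz}{2\pi\I AB}=\Id_{b'=b}.
$$
It remains to prove the second assertion. The white squares in question are $[-1,j]$ with $0\leq j\leq n$, $[k,-1]$ with $k\geq M-1$, and $[k,n]$ with $k\geq m$. In the last two families $k\leq k_++k_-$ and $f_w^+=f_w$.

For $w=[-1,j]$ the indicator is zero, and $f_w^+$ is a polynomial of degree at most $n-k_--1=r-1$. So $\mathcal C(w,b)=0$.

For $w=[k,-1]$ in Case 1, and for $w=[k,n]$ in Case 2, $f_w\mu_n$ has no pole inside $\Gamma$. Both terms then vanish.

For the remaining family, $k\geq k_+$ and $f_w\mu_n=z^{k-k_+}E^{-n-1}$, where $E$ is whichever of $A,B$ vanishes inside $\Gamma$. For a polynomial $\phi$ we thus have $\la f_w,\phi\ra_n=\vs\operatorname{Res}_\infty(f_w\mu_n\phi)$. At infinity $f_w\mu_n=O(z^{-r-1})$, while $\Pi g_b^+$ and $g_b^-$ are $O(z^{r-1})$. Therefore
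$$
\la f_w,(1-\Pi)g_b^+\ra_n=\vs\operatorname{Res}_\infty(f_w\mu_ng_b).
$$
Now $f_w\mu_ng_b=O(z^{k-k_b-1})$, so this residue is zero if $k<k_b$. If $k\geq k_b$, the function has no pole at $0$, and the right side equals $\la f_w,g_b\ra_n$. In both situations $\mathcal C(w,b)=0$.\qed

\pf{ of Theorem \ref{exact}} Nondegeneracy is part of Proposition \ref{law}. By Kenyon's theorem \cite{Ke}, the dominos $\{b_i,w_i\}$ all occur with probability $\det(\mathcal A(b_i,w_i)\mathcal C(w_i,b_j))_{i,j}$. Sum each row over the two partners $w_i$ that produce a dot at $b_i$, and use (\ref{four}).\qed

\section{The matrix model and the probability of small gaps}

In this section $\BP$ and $\E$ refer to the law (\ref{dens}). We set
$$
\Lambda=N+\rho+\beta^2,\qquad N=r+K\geq1 .
$$
The symbol $\lesssim$ hides an absolute constant. All estimates concern lines within distance $K+4$ of the strip.

\subsection{The matrix model}

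We use two classical facts \cite{Ba,FR}. Let $H$ be Hermitian of size $d$, with simple spectrum $x$.
\begin{itemize}
\item[(A)] The image of Lebesgue measure on $\mathbb C^d$ under $v\mapsto\operatorname{spec}(H+vv^*)$ has density $\pi^d\Delta(y)/\Delta(x)$ on $x_1\leq y_1\leq\dots\leq x_d\leq y_d$.
\item[(B)] Add to $H$ a standard GUE row and column whose diagonal entry $b$ has mean $c$. The new eigenvalues solve $\lambda-b=\sum_jt_j/(\lambda-x_j)$, with independent standard exponentials $t_j$. They have density $\omega_c(y)/\omega_c(x)$ on $y_1\leq x_1\leq\dots\leq x_d\leq y_{d+1}$.
\end{itemize}

\begin{proposition}\label{mat}
We have $\Theta\neq0$. The densities (\ref{dens}) are consistent probability densities, and they give the law of the eigenvalues of the $H_\tau$.
\end{proposition}

\pf{} Weyl's integration formula, (A) and (B) show that the eigenvalues have a density proportional to (\ref{dens}), with a normalization independent of $K$. For $K=0$ the normalization is
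$$
\iint\omega_\beta(x)\det(\BH^\rho(y_j-x_i))\,\omega_{-\beta}(y)\,dx\,dy>0,
$$
read as a single integral if $\rho=0$. Now $\omega_\beta(x)=\pm\det(\gamma^{(l)}(x_i-\beta))$. The two-sided Laplace transforms of $\gamma^{(l)}(\cdot-\beta)$ and $\BH^\rho$ are $w^le^{w^2/2-\beta w}$ and $w^{-\rho}$. By Andr\'eief's identity, the normalization equals $|\det(\int_Lw^{l+l'}\mu\,\frac{dw}{2\pi\I})|=|\Theta|$.\qed

We may thus work with the infinite pattern. Put $W=VV^*$ and $Y=X+W/2$. Completing the square shows that $Y$ and $V$ are independent, with densities proportional to
\begin{equation}\label{Vlaw}
e^{-\Tr Y^2}\qquad\mbox{and}\qquad e^{-\Tr(W/2+\beta)^2}.
\end{equation}
More generally, let $V$ have density proportional to $e^{-\Tr U(W)}$, with $U$ of class $C^1$ and growing at least linearly. The vector field $V\mapsto W^2V$ has divergence $2(\rho+r)\Tr W^2+2(\Tr W)^2$, so integration by parts gives
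\begin{equation}\label{SD}
\E\Tr\bigl(U'(W)W^3\bigr)\leq(\rho+2r)\,\E\Tr W^2 .
\end{equation}

For a line with positions $x$, put $h_i=\sum_{j\neq i}(x_i-x_j)^{-1}$ and $R_i^2=\sum_{j\neq i}(x_i-x_j)^{-2}$. Recall the identity $\sum h_i^2=\sum R_i^2$.

\begin{lemma}\label{mom}
We have $\E\Tr W^4\lesssim r\Lambda^2$. On each line, $\E\sum x_i^4\lesssim N\Lambda^2$ and $\E\sum h_i^2\lesssim N^2$.
\end{lemma}

\pf{} The first bound follows from (\ref{SD}) with $U'(w)=w/2+\beta$ and Young's inequality. The second follows by the triangle inequality in the Schatten $4$-norm, since $0\leq\sum_{l\leq\tau}v_lv_l^*\leq W$ and a GUE matrix of size $d$ has $\E\Tr({\rm GUE})^4\lesssim d^3$.

For the third, let $H_\tau$ have size $d$. In law, $H_\tau$ is the sum of a matrix with density proportional to $e^{-\Tr Y^2}$ and an independent matrix. Conjugate it by a Haar unitary. The result has a smooth invariant density $e^{-\Psi}$. Convolution does not increase Fisher information, so $\E|\nabla\Psi|^2\leq2d^2$. The eigenvalue density is proportional to $\Delta^2e^{-\Psi}$. The identity $\int\sum_i\partial_i(h_i\Delta^2e^{-\Psi})=0$ reads $\E\sum h_i^2=\E\sum h_i\partial_i\Psi$, and Cauchy--Schwarz finishes the proof.\qed

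\subsection{Small gaps}

Given all other dots, a dot $v$ is uniform on an interval. Call its length $\len(v)$, and put $\Phi(v)=\E[1/\len(v)]$. For an edge $e$, let $g_e\geq0$ be the distance between its two dots.

\begin{lemma}\label{flow}
On each line, $\sum_v\Phi(v)^2\lesssim N\Lambda$.
\end{lemma}

\pf{} For an edge $e$, let $\alpha_e(x)$ be the density of $g_e$ at $0$, conditionally on one of its two lines being $x$. Then $\Phi(v)=\sum\E\alpha_e$, summed over the edges from $v$ to its lower neighbours. Indeed, both sides are the integral of the density over the faces of the cone on which $v$ touches a lower neighbour. So it suffices to show that $\sum_e\E\alpha_e^2\lesssim N\Lambda$ for the edges between two given lines. Put
$$
\Xi_i=1+|\beta|+|x_i|+|h_i|+R_i .
$$
By Lemma \ref{mom}, $\E\sum\Xi_i^2\lesssim N\Lambda$.

{\em Outside the strip.} Condition on the line $x$ nearer to the strip and use (B). Let $S(\lambda)=\lambda-b-\sum_{j\neq i}t_j/(\lambda-x_j)$. For small $\varepsilon>0$, there is a root in $(x_i,x_i+\varepsilon)$ iff $t_i<\varepsilon S(x_i+\varepsilon)$. There is a root in $(x_i-\varepsilon,x_i)$ iff $t_i<-\varepsilon S(x_i-\varepsilon)$. Computing the mean and variance of $S(x_i)$, both edges at $x_i$ satisfy
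\begin{equation}\label{border}
\alpha_e(x)\leq\E\bigl[\,|S(x_i)|\bigm|x\bigr]\leq\Xi_i .
\end{equation}

{\em Inside the strip.} Let $f_0=\omega_\beta$, and let $f_\tau(x)$ be the integral of $f_{\tau-1}(y)$ over the box $y_1\leq x_1\leq\dots\leq y_r\leq x_r$. Given that line $\tau$ is $x$, line $\tau-1$ has density $f_{\tau-1}(y)/f_\tau(x)$ on this box.

Write $W_\tau=\sum_{l\leq\tau}v_lv_l^*$. We compute the eigenvalue distribution of $X+W_\tau$ under $e^{-\frac12\Tr(X-\beta)^2}dX\,dv_1\cdots dv_\tau$ in two ways, by (A) and by Weyl's formula. This gives
$$
\psi_\tau(x):=\frac{f_\tau(x)}{\omega_\beta(x)}={\rm const}\int\exp\Bigl(\sum_i(x_i-\beta)(W_\tau)_{ii}-\tfrac12\Tr W_\tau^2\Bigr)dv_1\cdots dv_\tau .
$$
So $\psi_\tau$ is increasing in each variable. Also, $\partial_i\log\psi_\tau$ is the conditional mean, given $H_\tau$, of the $i$th diagonal entry of $W_\tau$ in the eigenbasis of $H_\tau$. Hence
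\begin{equation}\label{psi}
\E|\nabla\log\psi_\tau|^2\leq\E\Tr W^2\lesssim r\Lambda .
\end{equation}

The density $\omega_\beta$ is log-supermodular on the box, so it satisfies the FKG inequality. The conditional law of line $\tau-1$ is $\omega_\beta$ reweighted by the increasing function $\psi_{\tau-1}$. The law of the $r$ lowest eigenvalues in (B), with $c=\beta$, is $\omega_\beta$ reweighted by the decreasing function $\int_{x_r}^\infty\prod_j(\lambda-y_j)\gamma(\lambda-\beta)d\lambda$. The first law therefore stochastically dominates the second. By (\ref{border}), the density $\alpha_i^+$ of $y_{i+1}$ at $x_i$ is at most $\Xi_i$; we set $\alpha_r^+=0$.

Finally, let $\alpha_i^-$ be the density of $y_i$ at $x_i$. Differentiating the definition of $f_\tau$ gives
$$
\alpha_i^--\alpha_i^+=\partial_i\log f_\tau=h_i-(x_i-\beta)+\partial_i\log\psi_\tau .
$$
Together with (\ref{psi}), this bounds the remaining edges.\qed

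\begin{lemma}\label{forest}
Let $\mathcal F$ be a finite forest of edges with a root in each tree. Let $v(e)$ be the end of $e$ farther from the root. Then, for all $\varepsilon>0$,
$$
\BP(g_e\leq\varepsilon\mbox{ for all }e\in\mathcal F)\leq\prod_{e\in\mathcal F}3\varepsilon\,\Phi(v(e)).
$$
\end{lemma}

\pf{} The density (\ref{dens}) is log-concave. So the vector $(g_e)_{e\in\mathcal F}$ has a log-concave density $f$. By \cite[Proposition I.2]{BM}, a log-concave density on $\BR^d$ with differential entropy $h$ satisfies $\log\sup f\leq d-h$.

Order the edges by their distance from the roots. The gaps preceding $g_e$ do not involve $v(e)$. By the chain rule, and since conditioning lowers entropy,
$$
h\geq\sum_eh\bigl(g_e\mid\mbox{all dots but }v(e)\bigr)=\sum_e\E\log\len(v(e))\geq-\sum_e\log\Phi(v(e)).
$$
The last step is Jensen's inequality. Thus $\sup f\leq\prod_e3\Phi(v(e))$.\qed

Let $\bar\Phi(v)$ be the maximum of $\Phi$ within graph distance $3$ of $v$. The window has at most $3\Lambda$ lines, so
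\begin{equation}\label{sums}
\sum_{v\in\text{line}}\bar\Phi(v)^2\lesssim N\Lambda,\qquad\sum_{v\in\text{window}}\bar\Phi(v)^2\lesssim N\Lambda^2 .
\end{equation}

\section{The limit of $\BK$ to the discrete tacnode kernel}

Put $\la f,g\ra=\int_Lfg\mu\,\frac{dw}{2\pi\I}$. Since $\Theta\neq0$, this form also has a projection $\Pi$ onto the polynomials of degree $<r$. Define
$$
\mathcal B(F,G)=\la(1-\Pi)F^-,G\ra+\la F,(1-\Pi)G^-\ra+\la\Pi F,G\ra-\la F^-,(1-\Pi)G^-\ra,
$$
and define $\mathcal B_n$ in the same way from (\ref{form}).

\begin{lemma}\label{B}
We have
$$
\BL=-\BH^{\tau_1-\tau_2}(y_1-y_2)+\mathcal B(F,G),\qquad\BK=-\Id_{k_1<k_2}\la F_n,G_n\ra_n+\mathcal B_n(F_n,G_n).
$$
\end{lemma}

\pf{} For the second formula, substitute $F_n^+=F_n-F_n^-$ and $G_n^+=G_n-G_n^-$ in Theorem \ref{exact}.

For the first, let $c_u(w)=1/(w-u)$. Apply Andr\'eief's identity to bordered Gram determinants, using
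$$
\det(1,w_i,\dots,w_i^{r-1},-c_u(w_i))_{i\leq r+1}=\Delta(w)\Big/\prod_i(u-w_i).
$$
This gives
$$
\frac{\Theta(u,v)}{(v-u)\Theta}=((1-\Pi)c_u)(v),\qquad\frac{\Theta^-(u,v)}\Theta=\la c_u,(1-\Pi)c_v\ra .
$$
Also, $\Theta^+(u,v)/\Theta$ is the Christoffel--Darboux kernel, that is, the kernel of $\Pi$. Since $F^-=\oint_{\Gamma_0}F(u)c_u\frac{du}{2\pi\I}$, the integrals in (\ref{dtac}) are the four terms of $\mathcal B$.\qed

\pf{ of Theorem \ref{limit}} In $\mathcal B_n$, open $\Gamma$ into the upward vertical line through $\vs\delta$, and substitute $z=\vs\delta w$. Each term acquires the factor $\delta(\vs\delta)^{\tau_2-\tau_1}$, and the contour becomes $L$. The functions $F_n,G_n,\mu_n$ become
$$
w^{\rho-\tau_1}A^{j_1-1}B^{n-j_1},\qquad w^{\tau_2}A^{n-j_2}B^{j_2},\qquad w^{-\rho}A^{-n}B^{-n-1}.
$$
By Taylor expansion, for $|w|\leq n^{1/8}$ these equal $F,G,\mu$, with $(\beta,y_i)$ replaced by $(\vs\beta,\vs y_i)$, up to a factor $1+O(n^{-1/2}(1+|w|)^3)$.

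Now $\mathcal B_n$ is a fixed polynomial in three kinds of quantities:
\begin{itemize}
\item Laurent coefficients of $F_n$ and $G_n$ at $0$;
\item integrals over $L$ of fixed powers of $w$ times $F_n\mu_n$, $G_n\mu_n$ or $\mu_n$;
\item the reciprocal of the Hankel determinant.
\end{itemize}
The coefficients converge at rate $n^{-1/2}$ by Cauchy's formula. Each integrand is a power of $w$ times $A^{-n'}B^{-n''}$ with $n',n''\geq n/3$. On $w=1+\I s$ the latter factor is $O((1+cs^2/n)^{-n/3})$. So the range $|w|>n^{1/8}$ is negligible, and the integrals converge at rate $n^{-1/2}$. So does the reciprocal of the determinant, because $\Theta$ is continuous in $\beta$ and nonzero.

It remains to treat, for $d=\tau_1-\tau_2\geq1$ and $l=j_1-j_2$,
$$
\la F_n,G_n\ra_n=\oint_\Gamma z^{-d}A^{l-1}B^{-l-1}\frac{dz}{2\pi\I}.
$$
If $\vs l<0$, there is no pole inside $\Gamma$. If $\vs l>0$, the only pole outside $\Gamma$ is $0$, and the integral is $\vs$ times the coefficient of $z^{d-1}$ in $A^{l-1}B^{-l-1}$. If $l=0$, the integral is $p^d$ in Case 1 and $(-q)^d$ in Case 2. Since $\delta l=y_1-y_2$, multiplying by $\delta^{-1}(\vs\delta)^d$ gives $\BH^d(\vs y_1-\vs y_2)+O(\delta)$ in all three situations.\qed

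\section{Comparing the two partition functions}

From now on $\beta=\beta_n$. In this section assume $N\Lambda^2\leq cn$, with $c$ a small absolute constant. Then $|q-p|\lesssim\sqrt{\Lambda/n}$. The substitution $z=\vs\delta w$ gives $|\mathcal H_n|=\delta^{r^2-r\rho}Z_n$, where
$$
Z_n=\Bigl|\det\Bigl(\int_Lw^{l+l'-\rho}\nu_n(w)\frac{dw}{2\pi\I}\Bigr)\Bigr|,\qquad\nu_n(w)=(1+\kappa_1w)^{-n_1}(1-\kappa_2w)^{-n_2}.
$$
Here $(\kappa_1,n_1),(\kappa_2,n_2)$ are $(q\delta,n),(p\delta,n+1)$ in Case 1, and the same pairs in reverse order in Case 2. Replacing $\nu_n$ by $\nu(w)=e^{w^2-2\beta w}$ gives $|\Theta|$.

\begin{proposition}\label{Z}
We have $\log(Z_n/|\Theta|)\leq Cr\Lambda^2/n$ for an absolute constant $C$.
\end{proposition}

\pf{} We may assume $r\geq1$.

{\bf Step 1. Matrix integrals.} Use Andr\'eief's identity, Weyl's formula, and $\det(w)^{-\rho}=\pi^{-r\rho}\int e^{-\Tr wVV^*}dV$ for $w=1+\I S$ with $S$ Hermitian. They give
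$$
Z_n=c_{r,\rho}\Bigl|\int\mathcal J_n(VV^*)\,dV\Bigr|,\qquad\mathcal J_n(W)=\int\det\nu_n(1+\I S)\,e^{-\Tr(1+\I S)W}dS .
$$
The same formula, with the same constant, holds for $|\Theta|$. There $\mathcal J_n$ is replaced by $I\,e^{-\Tr(W/2+\beta)^2}$, where $I=\int e^{-\Tr S^2}dS$.

{\bf Step 2. A pointwise bound.} The function $\det\nu_n(w)$ is the Laplace transform of $\kappa_1X_1-\kappa_2X_2$, where $X_i$ are independent complex Wishart matrices with $n_i$ degrees of freedom. So $\mathcal J_n$ is an inverse Laplace transform. We may therefore replace $1+\I S$ by $w_0+\I S$, for any Hermitian $w_0$ with $\|w_0\|\leq\sqrt n/10$.

Let $D_1=(1+\kappa_1w_0)^{-1/2}$ and $D_2=(1-\kappa_2w_0)^{-1/2}$. Then
$$
|\det\nu_n(w_0+\I S)|\leq\det\nu_n(w_0)\prod_{i=1,2}\det\bigl(1+\kappa_i^2(D_iSD_i)^2\bigr)^{-n/2}.
$$
Apply Cauchy--Schwarz and change variables in each factor. With $I_n=\int\det(1+S^2/n)^{-n}dS$, we get
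$$
|\mathcal J_n(W)|\leq I_n\,(4pq)^{-r^2/2}\det\bigl[(1+\kappa_1w_0)(1-\kappa_2w_0)\bigr]^{r/2}\det\nu_n(w_0)\,e^{-\Tr w_0W}.
$$

The monic orthogonal polynomials for the weight $(1+s^2/n)^{-n}$ (Romanovski polynomials) have squared norms
$$
\frac{\sqrt{\pi n}\,\Gamma(n-\frac12)}{\Gamma(n)}\prod_{i=1}^l\frac{n\,i\,(2n-i)}{(2n-2i-1)(2n-2i+1)}.
$$
The squared norms for $e^{-s^2}$ are $\sqrt\pi\prod_{i\leq l}(i/2)$. Hence $I_n\leq Ie^{Cr^3/n}$.

Next, $4pq=1-O(\Lambda/n)$ and $|\kappa_1-\kappa_2|\lesssim\sqrt\Lambda/n$. For real $|t|\leq\sqrt n/10$, Taylor expansion and the definition of $\beta_n$ give
$$
\log\nu_n(t)+\tfrac r2\log[(1+\kappa_1t)(1-\kappa_2t)]\leq t^2-2\beta t+C_1(\Lambda^2+t^4)/n .
$$
Define
$$
\chi(s)=\max_{|t|\leq\sqrt n/10}\bigl(2st-t^2-C_1t^4/n\bigr),
$$
and let $t(s)$ be the maximizer. Choosing $w_0=t(W/2+\beta)$ yields
$$
|\mathcal J_n(W)|\leq I\,e^{Cr\Lambda^2/n}\,e^{-\Tr\chi(W/2+\beta)}.
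$$

{\bf Step 3. Integration over $V$.} The definition of $\chi$ gives $\chi'=2t$ and $|t(s)|\leq|s|$. It also gives $t(s)\gtrsim s\wedge\sqrt n$ for $s\geq0$, and
$$
0\leq s^2-\chi(s)\lesssim\min(s^4/n,s^2).
$$
Let $\widetilde\E$ refer to the density proportional to $e^{-\Tr\chi(W/2+\beta)}$. By Jensen's inequality,
$$
\log\frac{Z_n}{|\Theta|}\leq\frac{Cr\Lambda^2}n+\widetilde\E\Tr\bigl[(W/2+\beta)^2-\chi(W/2+\beta)\bigr]\leq\frac Cn\Bigl(r\Lambda^2+\widetilde\E\Tr(W\wedge\sqrt n)W^3\Bigr).
$$
Apply (\ref{SD}) with $U'(w)=t(w/2+\beta)$. Since $\Lambda/n$ is small, for all $w\geq0$ we have
$$
U'(w)w^3-(\rho+2r)w^2\geq c'(w\wedge\sqrt n)w^3-C\Lambda^2 .
$$
This is clear for $w$ larger than a suitable multiple of $\sqrt\Lambda$, and for smaller $w$ all terms are $O(\Lambda^2)$. Therefore $\widetilde\E\Tr(W\wedge\sqrt n)W^3\lesssim r\Lambda^2$.\qed

\section{The total variation distance}

Here $y$ has the law (\ref{dens}), and $x$ denotes its rounding or any lattice configuration, in the coordinates $y(j)$.

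\subsection{The upper bound}

\pf{ of Theorem \ref{TV}(a)} We may assume $N\Lambda^2\leq cn$, as the bound is trivial otherwise. Let $\mathcal G$ be the set of lattice configurations satisfying (\ref{inter}) in which no dot belongs to two ties, and $|x_i|\leq\sqrt n/3$ on the two outer lines. On $\mathcal G$ the dots of each line are distinct.

A dot in two ties gives two adjacent edges with $g_e\leq\delta$. So Lemma \ref{forest}, (\ref{sums}) and Lemma \ref{mom} give $Q(\mathcal G^c)\lesssim N\Lambda^2/n$. Moreover,
$$
\|P-Q\|_{TV}=\E_Q(1-P/Q)_+\leq Q(\mathcal G^c)+\E_Q\bigl[(\log(Q/P))_+;\mathcal G\bigr].
$$

{\bf Step 1. The likelihood ratio.} Let $x\in\mathcal G$ have $J$ ties and outer lines $x'=x^{-K}$, $x''=x^{\rho+K}$. The window contains $D=N(N+1)-r^2+r\rho$ dots. Each tie halves the volume of the rounding cell inside the cone. So
$$
Q(x)=|\Theta|^{-1}\delta^D2^{-J}\,\E\,\omega_\beta(x'+\delta U')\ \E\,\omega_{-\beta}(x''+\delta U'').
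$$
The coordinates of $U'$ and $U''$ are independent and lie in $[-\frac12,\frac12]$. They are uniform, except at tied dots.

Let $\nabla_i$ be the partial derivatives of $\log\omega_\beta$ at $x'$ and of $\log\omega_{-\beta}$ at $x''$. These functions are concave. By Hoeffding's lemma, the product of the two expectations is therefore at most
$$
\omega_\beta(x')\,\omega_{-\beta}(x'')\exp\Bigl(\delta^2\sum_i\nabla_i^2+\delta\sum_{i\text{ tied}}|\nabla_i|\Bigr).
$$
Here and below, $i$ runs over the dots of the two outer lines.

For $t=y(j)$ with $|t|\leq\sqrt n/3$, Stirling's formula gives
$$
\ell_0(j)=\delta\gamma(t-\beta)e^{O((\Lambda^2+t^4)/n)},\qquad u_0(j)=\delta\gamma(t+\beta)e^{O((\Lambda^2+t^4)/n)}.
$$
Also $\log(2\theta_e)=O(\delta\sqrt\Lambda)$. Insert these estimates and (\ref{vdm}) in Proposition \ref{law}. The powers of $\delta$ add up to $D$. With Proposition \ref{Z}, we obtain
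\begin{equation}\label{ratio}
\Bigl(\log\frac{Q(x)}{P(x)}\Bigr)_+\lesssim\frac{N\Lambda^2+\sum_ix_i^4}n+\delta\sqrt\Lambda\,J+\delta^2\sum_i\nabla_i^2+\delta\sum_{i\text{ tied}}|\nabla_i| .
\end{equation}

{\bf Step 2. Taking expectations.} We show that each term of (\ref{ratio}) contributes $O(N\Lambda^2/n)$. For the first term this is Lemma \ref{mom}. For the second, Lemma \ref{forest} and (\ref{sums}) give $\E J\lesssim\delta\sum_v\bar\Phi(v)\lesssim\delta N\Lambda^{3/2}$.

On $\mathcal G$, dots on the same line satisfy $|y_i-y_j|\leq2|x_i-x_j|$. Since $\nabla_i=h_i(x)-(x_i\mp\beta)$ and $\sum h_i^2=\sum R_i^2$, Lemma \ref{mom} gives $\E[\sum\nabla_i^2;\mathcal G]\lesssim N\Lambda$. This handles the third term.

For the last term, let $d_i$ be the distance from $y_i$ to the nearest other dot on its line, and write $\bar\Phi_i$ for $\bar\Phi$ at this dot. On $\mathcal G$,
$$
|\nabla_i|\leq X_i:=1+|\beta|+|y_i|+2N/d_i .
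$$
Let $u$ be a neighbour of the dot $i$ inside the window. Given all dots but $u$, the two are tied with probability at most $\delta/\len(u)$.

The event $\len(u)\leq t$ forces a path of two edges with gaps at most $t$. The event $d_i\leq t$ forces a tree of three such edges, because each of the two adjacent lines has a dot between any two consecutive dots of an outer line. By Lemma \ref{forest}, these events have probabilities $O((t\bar\Phi_i)^2)$ and $O((t\bar\Phi_i)^3)$. Hence $\|1/\len(u)\|_{5/3}+\|1/d_i\|_{5/2}\lesssim\bar\Phi_i$. H\"older's inequality now gives
$$
\sum_i\E[X_i\Id_{i\text{ tied}}]\lesssim\delta\sum_i\bar\Phi_i\bigl(\sqrt\Lambda+\|y_i\|_4+N\bar\Phi_i\bigr)\lesssim\delta N^2\Lambda .
$$
Since $N\leq\Lambda$, the last term also contributes $O(N\Lambda^2/n)$.\qed

\subsection{The lower bound}

\pf{ of Theorem \ref{TV}(b)} Shrinking the window does not increase the distance, so take $K=r+3$. Constants may now depend on $B_0$. Then $N$ is comparable to $r$, and $\Lambda$ is comparable to $r+\rho$. The number $\varepsilon=\delta\sqrt\Lambda$ is as small as we please, and we may assume $p,q\in[0.45,0.55]$.

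{\bf Step 1. Good dots.} Consider the dots $v=(\tau,i)$ with $1\leq i\leq r$ and $-r\leq\tau\leq\rho+r$. Their number is comparable to $r\Lambda$. Put $S_v=y_i^{\tau+2}-y_i^{\tau-2}$. Telescoping and Lemma \ref{mom} give $\sum_v\E S_v\lesssim r\sqrt\Lambda$. By this bound, (\ref{sums}) and Markov's inequality, at least half of these dots are {\em good}, meaning that
$$
\BP(S_v\leq\lambda)\geq\tfrac12\quad\mbox{with }\lambda=C/\sqrt\Lambda,\qquad\mbox{and}\qquad\bar\Phi(v)\leq C\sqrt\Lambda .
$$

{\bf Step 2. Three dots meet with probability of order $\varepsilon^2$.} Let $v$ be good. Given the other dots, $y_v$ is uniform on an interval of length at most $S_v$. So, for one of the lower neighbours $u$ of $v$,
$$
\BP(S_v\leq\lambda,\ y_v-y_u\leq\delta/4)\geq\delta/(16\lambda).
$$
Given $y_v-y_u$ and the remaining dots, $y_v$ is again uniform on an interval of length at most $S_v$. At the upper end of this interval, $u$ or $v$ touches a third dot. Therefore, with probability at least $\delta^2/(64\lambda^2)$, the dot $v$ lies in a path of three dots of diameter at most $\delta/2$.

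Given all differences of positions, the common translation of the window is Gaussian with variance $1/(2N)$, by (\ref{dens}). This is much larger than $\delta^2$. So the three dots are rounded to the same site with conditional probability at least $\frac13$. Altogether this happens with probability at least $c\varepsilon^2$.

{\bf Step 3. Isolating one meeting.} Choose a nonempty set $\mathcal V$ of good dots at mutual graph distance at least $10$. We can arrange that $|\mathcal V|\varepsilon^2$ is at most a small constant and at least $c\min(1,r\Lambda\varepsilon^2)$.

Call a dot {\em flagged} in $x$ if it lies in a path of three dots whose consecutive sites differ by at most one. Let $\mathcal X_v$ be the set of configurations $x$ satisfying (\ref{inter}) such that:
\begin{itemize}
\item $v$ lies in a path of three dots occupying one site;
\item all other neighbours of these three dots are at least two sites away;
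\item no other dot of $\mathcal V$ is flagged.
\end{itemize}
Given the first condition, failure of the second forces a tree of three gaps at most $2\delta$. Failure of the third forces two disjoint paths of two such gaps. By Step 2 and Lemma \ref{forest},
$$
Q(\mathcal X_v)\geq c\varepsilon^2-C\varepsilon^3-C|\mathcal V|\varepsilon^4\geq c\varepsilon^2/2 .
$$

{\bf Step 4. The discrepancy.} For $x\in\mathcal X_v$, move one end of the path one site away from the middle dot, in the direction allowed by (\ref{inter}). Call the result $\tilde x$. Exactly one tie disappears, and none is created. The three dots are not on the outer lines.

Inside the rounding cell, their order relations cut out the fraction $\frac16$ or $\frac13$ for $x$, and the fraction $\frac12$ for $\tilde x$. So $Q(x)/Q(\tilde x)\in\{\frac13,\frac23\}$ whenever $Q(x)>0$. On the other hand, Proposition \ref{law} gives $P(x)=\theta P(\tilde x)$. Here $\theta=0$ if the two ends lie on the same line, and $\theta\in\{p,q\}$ otherwise. Consequently
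$$
|P(x)-Q(x)|+|P(\tilde x)-Q(\tilde x)|\geq|Q(x)-\theta Q(\tilde x)|\geq Q(x)/6 .
$$
In both $x$ and $\tilde x$, the only flagged dot of $\mathcal V$ is $v$. So the sets $\mathcal X_v$ are disjoint, and each $\tilde x$ arises from boundedly many $x$. Summing over $x$ and $v$ gives
$$
\|P-Q\|_{TV}\geq c|\mathcal V|\varepsilon^2\geq c'\min(1,r\Lambda^2/n).
$$
\qed

\noindent\underline{\em Remark 2}: This argument uses neither the centre of the rounding lattice nor the precise value of $\beta_n$. So the order of the error cannot be improved by shifting the lattice, or by choosing another parameter of size $O(\sqrt{r+\rho})$.

\subsection{Identification of the limit process}

\pf{ of Theorem \ref{model}} By Proposition \ref{mat}, it remains to show that (\ref{dens}) has correlation kernel $\BL_{r,\rho,\beta}$. Fix $r,\rho,K$, take rectangles with these parameters in either case, and let $a=1+\vs\beta/\sqrt n$. Then $\beta_n\to\beta$. By Theorem \ref{TV}(a), whose proof used only the density, the red dots converge in law to (\ref{dens}).

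The number of dots in the window is fixed, so the factorial moment measures converge as well. By Theorems \ref{exact} and \ref{limit}, their integrals against continuous functions of compact support are, up to $o(1)$, Riemann sums for $\det(\BL_{r,\rho,\beta}(\tau_i,y_i;\tau_j,y_j))$. These determinants are locally bounded and continuous off a null set. They are therefore the correlation functions of (\ref{dens}).\qed

\end{document}
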